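\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{The bounds of Tarui, F\"uredi and Radhakrishnan for covering by directed acyclic subgraphs are not tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a directed acyclic graph (dag) $H$, let $\tau(H,D_n)$ be the least number of acyclic subgraphs of the complete directed graph $D_n$ such that each $H$-copy lies in one of them. For the transitive tournament $T_h$ this is the minimum size of a sequence covering array, a parameter introduced by Spencer. The best known bounds for $h=3$ are $(2-o(1))\ln n$, due to F\"uredi (1996), and $(2+o(1))\log_2 n$, due to Tarui (2005). The best known lower bound for general $h$ is $(1-o(1))(h-1)!\ln n$, due to Radhakrishnan (2003). We show that none of these three bounds is asymptotically tight. In contrast, Hajnal's classical construction for rooted stars turns out to be optimal. We prove:
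\begin{itemize}
\item
$\tau(T_3,D_n)\le (3+o(1))\log_3 n$, which is less than $1.893\log_2 n$ for large $n$. For the undirected version of the problem (mixing families), $1.735\log_2 n$ permutations suffice for large $n$.
\item
For every $h\ge 3$ there is a $\delta_h>0$ such that $\tau(T_h,D_n)\ge(1+\delta_h)(h-1)!\ln n$ for large $n$.
\item
For the rooted star $S_k$ with $k$ leaves, the upper and lower limits of $\tau(S_k,D_n)/\log_2\log_2 n$ are equal to the corresponding limits for binary covering arrays of strength $k$.
\end{itemize}
The second result is obtained by applying the entropy method to a negatively correlated pair of vertices, which is constructed from the permutations themselves.
\end{abstract}

\section{Introduction}

Let $D_n$ be the directed graph on $n$ vertices in which every ordered pair of distinct vertices is an edge, and let $T_h$ be the transitive tournament on $h$ vertices. A permutation of the vertices of a directed graph $G$ {\em covers} a subgraph of $G$ if each edge of that subgraph goes from an earlier vertex to a later one. The edges covered by a permutation form a {\em dag} (a directed acyclic graph), and every dag in $G$ is covered by some permutation. For a dag $H$, let $\tau(H,G)$ be the least number of permutations such that every $H$-copy of $G$ is covered by one of them.

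The order of magnitude of $\tau(H,D_n)$ is known for each fixed $H$ with at least two edges and no isolated vertices. It is $\log\log n$ if $H$ is a {\em rooted star}, that is, a star whose center is a source or a sink \cite{FHRT-1992,spencer-1972}.\footnote{We write $\log$ for the base $2$ logarithm and $\ln$ for the natural logarithm.} Yuster \cite{yuster-2022} showed that it is $\log n$ for every other $H$, and that this persists in random directed graphs down to an edge probability governed by the fractional arboricity of $H$. The leading constants are a much older problem, and they are the subject of this paper.

The central case is $H=T_h$. Here we ask for permutations of $[n]$ that together contain every sequence of $h$ distinct elements as a subsequence. Such a family is called {\em completely $h$-scrambling}, or a {\em sequence covering array}; see \cite{CCHZ-2013} for its uses in event sequence testing. The problem goes back to Spencer \cite{spencer-1972} and was studied further in \cite{furedi-1996,ishigami-1995,ishigami-1996,radhakrishnan-2003,tarui-2008,yuster-2020}. For $h=3$, an entropy argument of F\"uredi \cite{furedi-1996} and an explicit construction of Tarui \cite{tarui-2008} give
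\begin{equation}\label{e:three}
(2-o(1))\ln n\le \tau(T_3,D_n)\le (2+o(1))\log n\;.
\end{equation}
Tarui also proved that the limit $c_3=\lim \tau(T_3,D_n)/\log n$ exists, and asked for its value. By \eqref{e:three}, it lies between $2\ln 2=1.386\ldots$ and $2$. For general $h$, Radhakrishnan \cite{radhakrishnan-2003} extended the entropy argument and obtained
\begin{equation}\label{e:general}
\tau(T_h,D_n)\ge(1-o(1))(h-1)!\ln n\;.
\end{equation}
The best upper bound in general is of order $h\cdot h!\log n$ (see \cite{yuster-2020}). As far as we know, the leading constants in \eqref{e:three} and \eqref{e:general} have not been improved since they appeared. Our main goal is to show that all three of them are incorrect.

Our results for $h=3$ also concern the following undirected version of the problem.

\begin{definition}[mixing family]
A family of permutations of $[n]$ is {\em mixing} if for any three distinct elements $x,y,z$, one of its members places $x$ between $y$ and $z$. Let $b(n)$ be the minimum size of a mixing family.
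\end{definition}

Clearly $b(n)\le\tau(T_3,D_n)$. F\"uredi's lower bound holds for $b(n)$ as well, and we know of no earlier upper bound for $b(n)$ that is better than Tarui's. Our first result improves the upper bound in both versions.

\begin{theorem}\label{t:upper}
It holds that
$$
\tau(T_3,D_n)\le \frac{3}{\log 3}\log n+O(\log\log n) \qquad\text{and}\qquad b(n)\le 1.735\log n+O(1)\;.
$$
\end{theorem}

Note that $3/\log 3<1.893$. Both constructions are explicit. The first also bounds $\tau(H,G)$ for every dag $H$ on three vertices and every directed graph $G$ on $n$ vertices.

With Tarui's bound out of the way, the natural candidate for the truth is the entropy bound. Our second result rules it out, and does so for every $h$.

\begin{theorem}\label{t:lower}
For every $h\ge 3$ there is a $\delta_h>0$ such that for all sufficiently large $n$,
$$
\tau(T_h,D_n)\ge(1+\delta_h)(h-1)!\ln n\;.
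$$
One can take $\delta_h=\Omega(h^{-5}\log^{-4}h)$. Furthermore, $b(n)\ge 2.00004\ln n$ for all sufficiently large $n$.
\end{theorem}

The same lower bound follows for every dag that contains a directed path on $h$ vertices. Theorems \ref{t:upper} and \ref{t:lower} give
$$
2\ln 2<c_3<2\;,
$$
so neither end of \eqref{e:three} is the answer to Tarui's question. We stress that we do not determine $c_3$, and that we do not change the order in $h$ of the gap above \eqref{e:general}. The constants $\delta_h$ are very small, and the content of Theorem \ref{t:lower} is that they are positive. In this respect it resembles the result of Guruswami and Riazanov \cite{GR-2022} that the Fredman--Koml\'os entropy bound for perfect hashing is not tight, although the method is different.

Let us outline that method. F\"uredi's proof picks two independent random elements $X$ and $Y$ and describes $Y$ by stating, for each permutation, on which side of $X$ it lies. This description becomes shorter if $X$ and $Y$ tend to lie at opposite ends of the permutations. Correlating them with strength $\rho$ should save an amount linear in $\rho$, while costing only an amount quadratic in $\rho$ in mutual information. The difficulty is that the permutations are arbitrary, so pushing $X$ and $Y$ apart in some of them might pull them together in others. We overcome this by expressing the length of the description through a positive semidefinite kernel. All unwanted effects are then of second order in $\rho$.

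So, is the classical construction for rooted stars also improvable? Let $S_k$ be the rooted star with $k\ge 2$ leaves; by symmetry we may take its center to be a source. The parameter $\tau(S_k,D_n)$ was introduced by Dushnik \cite{dushnik-1950}, and it is the dimension of the poset formed by levels $1$ and $k$ of the Boolean lattice. The known upper bound relies on the following notion.

\begin{definition}[$k$-independent family]
A family of $m\ge k$ subsets of $[d]$ is {\em $k$-independent} if any $k$ of its members have a common element, even after an arbitrary selection of them are replaced by their complements. Let $C(k,m)$ be the least $d$ for which such a family exists.
\end{definition}

Equivalently, $C(k,m)$ is the least number of rows of a binary covering array of strength $k$ with $m$ columns. Kleitman and Spencer \cite{KS-1973} proved that for large $m$ it lies between $\Omega(2^k\log m)$ and $O(k2^k\log m)$. Hajnal (see \cite{spencer-1972}, and \cite{SW-2020} for an exposition) showed that $\tau(S_k,D_n)\le C(k,\lceil\log n\rceil)$. Kierstead \cite{kierstead-1996} proved a lower bound of order $2^k\log\log n$, which leaves a gap of order $k$. We prove a converse to Hajnal's bound.

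\begin{theorem}\label{t:star}
Fix $k\ge 2$. For all sufficiently large $n$,
$$
C\left(k,\left\lfloor \frac{\log n}{(\log\log n)^3}\right\rfloor\right)\le\tau(S_k,D_n)\le C(k,\lceil\log n\rceil)\;.
$$
In particular, $\tau(S_k,D_n)/\log\log n$ and $C(k,m)/\log m$ have the same upper limit and the same lower limit.
\end{theorem}

Thus the leading constants in Spencer's problem on rooted stars and in the Kleitman--Spencer problem are the same. An asymptotic improvement in either problem, in either direction, is an improvement in the other.

Section \ref{s:upper} contains the constructions for Theorem \ref{t:upper}. In Section \ref{s:lists} we establish entropy inequalities for mixing families, in a form that allows partial permutations. We use them in Section \ref{s:lower} to prove Theorem \ref{t:lower}. Theorem \ref{t:star} is proved in Section \ref{s:star}, and Section \ref{s:final} lists some open problems.

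\section{Proof of Theorem \ref{t:upper}}\label{s:upper}

In both constructions the elements are words. Each permutation sorts the words by a single coordinate and breaks ties according to a fixed linear order or its reverse. Tarui's construction \cite{tarui-2008} can be described in this way over a binary alphabet. The gain comes from other alphabets. Restricting to words with a common coordinate sum, as in the next lemma, is a standard device from the theory of Sperner capacity \cite{GKV-1993}.

\begin{lemma}\label{l:ternary}
If $n\le 3^\ell/(2\ell+1)$ then $\tau(T_3,D_n)\le 3\ell$.
\end{lemma}
\begin{proof}
The coordinate sum of a word in $\{1,2,3\}^\ell$ takes one of $2\ell+1$ values. So there is a set $V$ of $n$ such words, all with the same sum. Fix a linear order on $V$.

For $j\in[\ell]$ and $a\in\{1,2,3\}$, call the set of words of $V$ whose $j$th coordinate is $a$ a {\em block}. Write $a^+$ for this block listed in increasing order and $a^-$ for it listed in decreasing order. For each $j$ we take the three permutations
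$$
\pi_{j,1}=1^-\,3^-\,2^-,\qquad \pi_{j,2}=1^+\,2^+\,3^+,\qquad \pi_{j,3}=2^-\,1^-\,3^-\;.
$$
Let $y,x,z\in V$ be distinct. We must find a permutation in which they appear in this order. As $y\ne z$ have the same sum, there is a coordinate $j$ with $y_j<z_j$.

Suppose first that $x_j\notin\{y_j,z_j\}$. Then $(y_j,x_j,z_j)$ is one of $(1,3,2)$, $(1,2,3)$, $(2,1,3)$, and we use $\pi_{j,1}$, $\pi_{j,2}$, $\pi_{j,3}$, respectively.

Suppose next that $x_j\in\{y_j,z_j\}$. The block of $y$ precedes the block of $z$ in $\pi_{j,2}$. It also does so in $\pi_{j,1}$ if $y_j=1$, and in $\pi_{j,3}$ if $y_j=2$. We therefore have two permutations in which the block of $y$ precedes the block of $z$, and which list each block in opposite orders. If $x_j=y_j$, choose the one in which $y$ precedes $x$. If $x_j=z_j$, choose the one in which $x$ precedes $z$. In either case the order is $y,x,z$.
\end{proof}

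The second construction starts from seven {\em ordinary} symbols, namely the elements of $\Z_5$ and two further symbols $p,q$. For $i\in\Z_5$, let $O_i$ be the ordering $i+1,\,p,\,i+2,\,i,\,i+3,\,q,\,i+4$. Explicitly,
$$
\begin{array}{cccccccc}
O_0: & 1&p&2&0&3&q&4\\
O_1: & 2&p&3&1&4&q&0\\
O_2: & 3&p&4&2&0&q&1\\
O_3: & 4&p&0&3&1&q&2\\
O_4: & 0&p&1&4&2&q&3
\end{array}
$$
For distinct symbols $a,a'$, let $s(a,a')$ be the set of all $i$ such that $a'$ precedes $a$ in $O_i$. An {\em arc} is a set of cyclically consecutive elements of $\Z_5$; we count $\emptyset$ and $\Z_5$ as arcs.

\begin{lemma}\label{l:seven}
For every ordinary symbol $a$, the six sets $s(a,a')$, where $a'\ne a$ is ordinary, are distinct arcs.
\end{lemma}
\begin{proof}
For $v\in\Z_5$ we have $s(p,v)=\{v-1\}$ and $s(q,v)=\Z_5\setminus\{v+1\}$. Also, $s(p,q)=\emptyset$ and $s(q,p)=\Z_5$. This settles $a\in\{p,q\}$. By cyclic symmetry it remains to consider $a=0$. For $a'=1,2,3,4,p,q$ the sets $s(0,a')$ are, respectively,
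$$
\{0,1\},\quad\{0,1,2\},\quad\{1,2\},\quad\{1,2,3\},\quad\{0,1,2,3\},\quad\{1\}\;. \qedhere
$$
\end{proof}

Ten subsets of $\Z_5$ are not arcs. We use them to enlarge the alphabet by symbols that are easy to recognize but do not separate other symbols. A parity check compensates for the latter defect.

\begin{lemma}\label{l:mix}
If $n\le(19\cdot 7^{18})^t$ then $b(n)\le 95t$.
\end{lemma}
\begin{proof}
Let $B=\{0,2\}$, and note that neither $B$ nor its complement $\overline B$ is an arc. Choose seven of the other eight non-arcs and call them {\em special} symbols. Insert each special symbol $A$ into $O_i$ before all ordinary symbols if $i\in A$, and after all of them otherwise. The relative order of the special symbols is arbitrary. Then $s(a,A)=A$ for every ordinary $a$.

Label the ordinary symbols bijectively by $\Z_7$, and do the same for the special symbols. A {\em codeword} is a word of length $19$ that has exactly one special symbol and whose labels sum to $0$. There are $19\cdot7^{18}$ codewords. Any two of them differ in at least two coordinates. Indeed, if their special symbols are in different coordinates, then they differ in both of these coordinates, and otherwise the claim follows from the condition on the sum.

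Let $V$ be a set of $n$ words, each a concatenation of $t$ codewords, and fix a linear order on $V$. For $j\in[19t]$ and $i\in\Z_5$, let $\pi_{j,i}$ sort $V$ by the $j$th coordinate according to $O_i$. Ties are broken in increasing order if $i\in B$ and in decreasing order otherwise. This defines $95t$ permutations.

Suppose that $x_j$ is ordinary and $y\ne x$, and let $R_j(x,y)$ be the set of all $i$ for which $y$ precedes $x$ in $\pi_{j,i}$. If $y_j\ne x_j$ then $R_j(x,y)=s(x_j,y_j)$. If $y_j=x_j$ then $R_j(x,y)\in\{B,\overline B\}$. By Lemma \ref{l:seven} and the choice of the special symbols, $x_j$ and $R_j(x,y)$ together determine $y_j$.

Now let $x,y,z\in V$ be distinct. One of the $t$ codewords of $y$ differs from the corresponding codeword of $z$, hence differs from it in two coordinates. The word $x$ has an ordinary symbol in at least one of these two coordinates, say $j$. Then $R_j(x,y)\ne R_j(x,z)$, so $x$ lies between $y$ and $z$ in some $\pi_{j,i}$.
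\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:upper}]
The hypothesis of Lemma \ref{l:ternary} holds with $\ell=\log n/\log 3+O(\log\log n)$, which gives the first bound. The second follows from Lemma \ref{l:mix}, since $\log(19\cdot 7^{18})>54.78$ and $95/54.78<1.735$.
\end{proof}

\section{Mixing families of lists}\label{s:lists}

In order to treat all $h$ at once, we allow permutations of subsets. Throughout this section $V$ is a set of $n$ elements, and a {\em list} is a nonempty sequence of distinct elements of $V$. A finite family of lists, repetitions allowed, is {\em mixing} if for any three distinct $x,y,z\in V$, some list contains all three and has $x$ between $y$ and $z$.

Fix a mixing family, and let $m_r$ be the length of its $r$th list. Put
$$
\lambda=\sum_r\frac{m_r}{n}\;,\qquad Q=\sum_r\frac{m_r(m_r+1)}{2n^2}\;.
$$
For a family of $N$ permutations, $\lambda=N$ and $Q=N(n+1)/(2n)$. Let $\J$ be the multiset that consists of the $m_r$ nonempty prefixes and the $m_r$ nonempty suffixes of each list, viewed as subsets of $V$. Then
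\begin{equation}\label{e:J}
\sum_{J\in\J}\frac{1}{2n}=\lambda\;,\qquad \sum_{J\in\J}\frac{|J|}{2n^2}=Q\;.
\end{equation}
We write $\Ent$ for Shannon entropy and $I$ for mutual information, both with natural logarithms. Let $\phi(u)=-u\ln u-(1-u)\ln(1-u)$, with the convention $0\ln 0=0$.

The first lemma is a weighted form of the random deletion argument of Hansel \cite{hansel-1964}. It captures the mechanism behind \eqref{e:three} and \eqref{e:general}.

\begin{lemma}\label{l:hansel}
Fix $x\in V$, and for each list $r$ that contains $x$ fix a number $p_r\in[0,1]$. Put $w_x(x)=1$, and for $y\ne x$ put
$$
w_x(y)=\prod_{r:\ y\text{ precedes }x}p_r\prod_{r:\ y\text{ follows }x}(1-p_r)\;,
$$
where only lists containing both $x$ and $y$ are considered. Then every random element $Y$ of $V$ satisfies
$$
\Ent(Y)\le\ln 2+\E[-\ln w_x(Y)]\;.
$$
\end{lemma}
\begin{proof}
Independently for each list $r$ that contains $x$, keep the part before $x$ with probability $p_r$ and keep the part after $x$ otherwise. Discard the other part. Then $w_x(y)$ is the probability that $y$ is never discarded. By the mixing property, at most one element other than $x$ is never discarded. Hence $\sum_{y\in V}w_x(y)\le 2$. If $\mu$ is the distribution of $Y$, then Jensen's inequality gives
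$$
\Ent(Y)+\E[\ln w_x(Y)]=\E\left[\ln\frac{w_x(Y)}{\mu(Y)}\right]\le\ln\sum_{y\in V}w_x(y)\le\ln2\;. \qedhere
$$
\end{proof}

We apply this lemma in two ways. The first produces the positive semidefinite kernel mentioned in the introduction.

\begin{lemma}\label{l:kernel}
Let $X,Y$ be random elements of $V$ such that $(X,Y)$ and $(Y,X)$ have the same distribution. Then
$$
\Ent(Y\mid X)\le\ln2+\sum_{J\in\J}\frac{\Pr[X\in J\text{ and }Y\in J]}{2|J|}\;.
$$
\end{lemma}
\begin{proof}
If $x$ is in position $t$ of a list $r$ of length $m$, use $p_r=t/(m+1)$ in the definition of $w_x$. We have
$$
-\ln p_r\le\sum_{u=t}^{m}\frac1u\;,\qquad -\ln(1-p_r)\le\sum_{u=m+1-t}^{m}\frac1u\;.
$$
The first sum is the sum of $1/|J|$ over the prefixes of $r$ that contain $x$. The second is the same sum over the suffixes of $r$ that contain $x$.

Suppose that $y$ precedes $x$ in $r$. A prefix contains $x$ if and only if it contains both $x$ and $y$, and a suffix contains $y$ if and only if it contains both. So the contribution of $r$ to $-\ln w_x(y)-\ln w_y(x)$ is at most the sum of $1/|J|$ over its prefixes and suffixes that contain both elements. Summing over the lists,
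$$
-\ln w_x(y)-\ln w_y(x)\le\sum_{J\in\J:\ x,y\in J}\frac1{|J|}\;.
$$
This is also true for $x=y$, where the left side is $0$. By Lemma \ref{l:hansel}, applied conditionally on $X$, we have $\Ent(Y\mid X)\le\ln 2+\E[-\ln w_X(Y)]$. By symmetry, the last expectation is half of $\E[-\ln w_X(Y)-\ln w_Y(X)]$, and the lemma follows.
\end{proof}

Taking $X$ and $Y$ independent and uniform, and using \eqref{e:J}, we obtain
\begin{equation}\label{e:base}
Q\ge\ln n-\ln2\;.
\end{equation}
For permutations, this is F\"uredi's bound.

The second application shows that a distribution of large entropy is spread out along the lists. For $0\le t\le m_r$, let $P_{r,t}$ be the set of the first $t$ elements of list $r$, and let $P'_{r,t}$ be the set of its remaining $m_r-t$ elements. For a distribution $\mu$ on $V$, define
$$
\gamma_{r,t}(\mu)=\min\{\mu(P_{r,t}),\,\mu(P'_{r,t})\}\;.
$$
Notice that $0\le\gamma_{r,t}(\mu)\le1/2$ and that $\gamma_{r,0}(\mu)=\gamma_{r,m_r}(\mu)=0$.

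\begin{lemma}\label{l:spread}
Every distribution $\mu$ on $V$ satisfies
$$
\Ent(\mu)\le\ln2+\frac1n\sum_r\sum_{t=1}^{m_r}\phi(\gamma_{r,t}(\mu))\;.
$$
\end{lemma}
\begin{proof}
Fix $x\in V$ and let $Y$ have distribution $\mu$. Suppose that $x$ is in position $t$ of list $r$, and put $\gamma=\gamma_{r,t}(\mu)$. Use $p_r=\gamma$ if $\mu(P_{r,t})\le\mu(P'_{r,t})$, and $p_r=1-\gamma$ otherwise. The contribution of $r$ to $\E[-\ln w_x(Y)]$ is at most
$$
-\mu(P_{r,t})\ln p_r-\mu(P'_{r,t})\ln(1-p_r)\le\phi(\gamma)\;,
$$
since one of the two masses is $\gamma$ and the other is at most $1-\gamma$. Apply Lemma \ref{l:hansel} and average over $x\in V$. Each pair $(r,t)$ with $1\le t\le m_r$ arises from exactly one $x$.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

We keep the notation of Section \ref{s:lists}. For a real $L\ge2$, let $\eta=\eta(L)$ be the solution in $(0,1/2)$ of
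$$
\phi(\eta)=\frac{3}{4L}\;.
$$
Our aim is to improve \eqref{e:base} by a constant factor whenever $\lambda\le L\ln n$. We first extract from a uniform element of $V$ logarithmically many independent signs, each of which is correlated with the position of that element in some list. Each sign is obtained by cutting a list at a conditional median.

\begin{lemma}\label{l:signs}
Suppose that $\lambda\le L\ln n$, and let $k=\lfloor\frac14\log n\rfloor$. There are jointly distributed random variables $X$ and $\xi=(\xi_1,\ldots,\xi_k)$ such that $X$ is uniform on $V$, $\xi$ is uniform on $\{-1,1\}^k$, and for each $j\in[k]$,
\begin{equation}\label{e:signs}
\sum_{J\in\J}\frac{\left(\E[\xi_j\mathbf 1_J(X)]\right)^2}{2|J|}\ge3\eta^2\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be uniform, and suppose that $\xi_1,\ldots,\xi_{j-1}$ have been defined. Let $\mu$ be the conditional distribution of $X$ given these signs. Thus $\mu$ is random, and
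$$
\E[\Ent(\mu)]=\Ent(X\mid\xi_1,\ldots,\xi_{j-1})\ge\ln n-(j-1)\ln2\;.
$$
By Lemma \ref{l:spread},
$$
\frac1n\sum_r\sum_{t=1}^{m_r}\E[\phi(\gamma_{r,t}(\mu))]\ge\ln n-j\ln2\ge\frac34\ln n\;.
$$
The double sum has $\lambda n\le Ln\ln n$ terms, so their average is at least $\phi(\eta)$. Hence there is a list $r$ whose own terms have average at least $\phi(\eta)$. Note that $r$ does not depend on the values of the signs.

Write this list as $v_1,\ldots,v_m$, and put $g_t=\E[\gamma_{r,t}(\mu)]$. Since $\phi$ is concave and increasing on $[0,1/2]$, and $g_m=0$, we have
\begin{equation}\label{e:g}
\sum_{t=1}^{m-1}g_t\ge\eta m\;.
\end{equation}

We now define $\xi_j$. As $|\gamma_{r,t}(\mu)-\gamma_{r,t-1}(\mu)|\le\mu(v_t)$, there is a function $f_\mu:V\to[-1,1]$ that vanishes outside the list and satisfies
$$
\mu(v_t)f_\mu(v_t)=\gamma_{r,t}(\mu)-\gamma_{r,t-1}(\mu)\qquad(1\le t\le m)\;.
$$
Conditionally on $X$ and on $\xi_1,\ldots,\xi_{j-1}$, let $\xi_j$ be a random sign with mean $f_\mu(X)$. Summing the last display over all $t$ shows that $\E[\xi_j\mid\xi_1,\ldots,\xi_{j-1}]=0$. So $\xi_j$ is uniform and independent of the previous signs. Summing it over a prefix or a suffix shows that
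$$
\E[\xi_j\mathbf 1_{P_{r,t}}(X)]=g_t\;,\qquad \E[\xi_j\mathbf 1_{P'_{r,t}}(X)]=-g_t\;.
$$
Keep only these prefixes and suffixes, for $1\le t\le m-1$, on the left side of \eqref{e:signs}. By the Cauchy--Schwarz inequality, by \eqref{e:g}, and since $\sum_{t=1}^{m-1} t(m-t)\le m^3/6$, their total is
$$
\sum_{t=1}^{m-1}\frac{g_t^2}{2}\left(\frac1t+\frac1{m-t}\right)=\frac m2\sum_{t=1}^{m-1}\frac{g_t^2}{t(m-t)}\ge\frac m2\cdot\frac{(\eta m)^2}{m^3/6}=3\eta^2\;. \qedhere
$$
\end{proof}

We next use these signs to produce a negatively correlated pair. The calculation is the standard Fourier formula for the noise operator on the discrete cube (see \cite[Chapter 2]{odonnell-2014}).

\begin{lemma}\label{l:gain}
Let $L\ge2$, and let $n$ be sufficiently large in terms of $L$. Every mixing family of lists with $\lambda\le L\ln n$ satisfies
$$
Q\ge\left(1+\frac{\eta^4}{5L}\right)\ln n\;.
$$
\end{lemma}
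\begin{proof}
Take $k$, $X$ and $\xi$ from Lemma \ref{l:signs}, and let $\rho=\eta^2/(2L)$. Obtain $\xi'$ from $\xi$ by reversing each sign with probability $(1+\rho)/2$, independently of each other and of $(X,\xi)$. The pairs $(\xi_j,\xi'_j)$ are independent, they have uniform marginals, and $\E[\xi_j\xi'_j]=-\rho$. Conditionally on $X,\xi,\xi'$, draw $Y$ from the distribution that $X$ has when $\xi$ takes the value $\xi'$. Then $Y$ is uniform, and $(X,Y)$ and $(Y,X)$ have the same distribution.

Since $X,\xi,\xi',Y$ is a Markov chain,
$$
I(X;Y)\le I(\xi;\xi')=k\left(\frac{1+\rho}2\ln(1+\rho)+\frac{1-\rho}2\ln(1-\rho)\right)\le k\rho^2\;,
$$
where we used $\ln(1+u)\le u$. Therefore
\begin{equation}\label{e:cost}
\Ent(Y\mid X)\ge\ln n-k\rho^2\;.
\end{equation}

For $J\in\J$, let $F_J(\xi)=\Pr[X\in J\mid\xi]$, and write $F_J(\xi)=\sum_{S\subseteq[k]}\widehat F_J(S)\prod_{j\in S}\xi_j$. We have $\widehat F_J(\emptyset)=|J|/n$ and $\widehat F_J(\{j\})=\E[\xi_j\mathbf 1_J(X)]$. Also, $\sum_S\widehat F_J(S)^2=\E[F_J^2]\le\E[F_J]=|J|/n$. It follows that
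\begin{align*}
\Pr[X\in J\text{ and }Y\in J]&=\E[F_J(\xi)F_J(\xi')]=\sum_{S\subseteq[k]}(-\rho)^{|S|}\widehat F_J(S)^2\\
&\le\frac{|J|^2}{n^2}-\rho\sum_{j=1}^k\left(\E[\xi_j\mathbf 1_J(X)]\right)^2+\rho^2\frac{|J|}n\;.
\end{align*}
Divide by $2|J|$ and sum over $J\in\J$. By Lemma \ref{l:kernel}, \eqref{e:J} and \eqref{e:signs}, we obtain
$$
\Ent(Y\mid X)\le\ln2+Q-3k\rho\eta^2+\rho^2\lambda\;.
$$
Combining this with \eqref{e:cost}, and using $L\ge2$ and $\lambda\le L\ln n$, gives
$$
Q-\ln n+\ln2\ge3k\rho\eta^2-\rho^2(k+\lambda)=\frac{\eta^4}L\left(\frac{3k}2-\frac{k+\lambda}{4L}\right)\ge\frac{\eta^4}L\left(\frac{11k}8-\frac{\ln n}4\right).
$$
As $k\ge0.36\ln n-1$, the last factor is at least $0.245\ln n-2$. The lemma follows for large $n$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:lower}]
Consider first a mixing family of $N$ permutations of $[n]$. We may assume that $N\le2.001\ln n$, so Lemma \ref{l:gain} applies with $L=2.001$. As $\phi(0.12)<0.367<3/(4L)$, we have $\eta>0.12$, and hence $\eta^4/(5L)>2.07\cdot10^{-5}$. Since $Q=N(n+1)/(2n)$, it follows that $N\ge2.00004\ln n$ for large $n$. This proves the assertion about $b(n)$, and with it the case $h=3$.

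Now let $h\ge4$, and consider $N$ permutations of $[n]$ that cover all $T_h$-copies of $D_n$. We may assume that $N\le2(h-1)!\ln n$. As in \cite{furedi-1996,radhakrishnan-2003}, we condition on the order of a few elements. Choose a sequence $u_1,\ldots,u_{h-3}$ of distinct elements uniformly at random, and let $V$ consist of the other $n'=n-h+3$ elements. From each permutation in which $u_1,\ldots,u_{h-3}$ appear in this order, take the list of all elements that follow $u_{h-3}$, unless it is empty. For any distinct $y,x,z\in V$, the sequence $u_1,\ldots,u_{h-3},y,x,z$ appears in some permutation. So these lists form a mixing family on $V$. Let $\lambda$ and $Q$ be its parameters, which are now random.

In a fixed permutation, a uniformly random sequence of distinct elements is equally likely to appear in any order. Counting the elements, and the ordered pairs of distinct elements, in the lists therefore gives
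$$
\E\left[\sum_rm_r\right]=\frac{Nn'}{(h-2)!}\;,\qquad\E\left[\sum_rm_r(m_r-1)\right]=\frac{2Nn'(n'-1)}{(h-1)!}\;.
$$
Consequently, for large $n$,
$$
\E[\lambda]=\frac N{(h-2)!}\le2h\ln n'\;,\qquad\E[Q]\le\frac N{(h-1)!}+\frac{\E[\lambda]}{n'}=\frac N{(h-1)!}+o(1)\;.
$$
By Markov's inequality, $\lambda\le4h\ln n'$ with probability at least $1/2$. When this happens we apply Lemma \ref{l:gain} with $L=4h$, and otherwise we apply \eqref{e:base}. With $\eta=\eta(4h)$ this yields
$$
\frac N{(h-1)!}+o(1)\ge\E[Q]\ge\left(1+\frac{\eta^4}{40h}\right)\ln n'-\ln2\;.
$$
Thus $\delta_h=\eta^4/(50h)$ is admissible. Finally, $\phi(\eta)=3/(16h)$ implies that $\eta=\Theta(1/(h\log h))$, so $\delta_h=\Omega(h^{-5}\log^{-4}h)$.
\end{proof}

\section{Proof of Theorem \ref{t:star}}\label{s:star}

Fix $k\ge2$ and let $n$ be large. We first recall Hajnal's construction. Let $m=\lceil\log n\rceil$, let $A_1,\ldots,A_m\subseteq[d]$ be $k$-independent, and identify the vertices with distinct words in $\{0,1\}^m$. For $i\in[d]$, order the words lexicographically, where in coordinate $j$ the symbol $0$ comes first if and only if $i\in A_j$. Given a word $x$ and $k$ other words, consider the at most $k$ coordinates at which one of these words first differs from $x$. By $k$-independence there is an $i$ for which $x_j$ comes first in each such coordinate $j$. In the $i$th order, $x$ precedes all $k$ words. Hence $\tau(S_k,D_n)\le C(k,m)$, and in particular $\tau(S_k,D_n)=O(\log\log n)$.

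For the converse, let $\pi_1,\ldots,\pi_d$ cover all $S_k$-copies of $D_n$, where $d=\tau(S_k,D_n)$. For distinct vertices $x,y$, let $A(x,y)$ be the set of all $i\in[d]$ such that $x$ precedes $y$ in $\pi_i$. Thus $A(y,x)$ is the complement $\overline{A(x,y)}$. Put $\F_x=\{A(x,y):y\ne x\}$. The covering property says that any $k$ or fewer members of $\F_x$ have a common element. In particular, $\F_x$ never contains both a set and its complement.

Say that a nonempty set $U$ of vertices {\em shatters} a family $\A$ of subsets of $[d]$ if for every $\A'\subseteq\A$ there is an $x\in U$ such that
$$
A\in\F_x\ \text{ for all }A\in\A'\;,\qquad\overline A\in\F_x\ \text{ for all }A\in\A\setminus\A'\;.
$$
A shattered family with at least $k$ members is $k$-independent, so our task is to find a large shattered family. Let $\sh(U)$ be the number of families shattered by $U$, including the empty family. We count them by Pajor's proof of the Sauer--Shelah lemma \cite{pajor-1985}. The observation that this kind of counting works for partially defined sign patterns is due to Alon, Hanneke, Holzman and Moran \cite{AHHM-2021}.

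\begin{lemma}\label{l:shatter}
If $t\ge0$ is an integer and $|U|\ge2^{(d+1)t}$, then $\sh(U)\ge2^t$.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$, the empty family is shattered. For $t\ge1$, choose $2^{(d+1)t-1}$ disjoint ordered pairs $(x,y)$ in $U$. At least $2^{(d+1)(t-1)}$ of them have the same set $A(x,y)$, say $A$. Let $U_0$ consist of the first vertices of these pairs and let $U_1$ consist of the second vertices. Then $A\in\F_x$ for all $x\in U_0$, and $\overline A\in\F_y$ for all $y\in U_1$.

Since no $\F_x$ contains both $A$ and $\overline A$, a family shattered by $U_0$ or by $U_1$ does not contain $A$. Every such family is also shattered by $U$. Moreover, if $\A$ is shattered by both $U_0$ and $U_1$, then $\A\cup\{A\}$ is shattered by $U$. Hence $\sh(U)\ge\sh(U_0)+\sh(U_1)\ge2^t$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:star}]
Let $M$ be the maximum size of a family shattered by the whole vertex set. There are at most $(2^d+1)^M\le2^{(d+1)M}$ families of at most $M$ subsets of $[d]$. So Lemma \ref{l:shatter} gives
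$$
\left\lfloor\frac{\log n}{d+1}\right\rfloor\le(d+1)M\;.
$$
As $d=O(\log\log n)$, it follows that for large $n$,
$$
M\ge m':=\left\lfloor\frac{\log n}{(\log\log n)^3}\right\rfloor\ge k\;.
$$
Thus $[d]$ has a $k$-independent family of $m'$ subsets, and $d\ge C(k,m')$.

Both $m'$ and $\lceil\log n\rceil$ take every sufficiently large integer value as $n$ grows, and both have logarithm $(1+o(1))\log\log n$. This proves the assertion about the upper and lower limits.
\end{proof}

\section{Concluding remarks and open problems}\label{s:final}

Tarui's constant is now known to satisfy $2.00004\ln2\le c_3\le3/\log3$. We have not optimized the lower bound. Its proof is a small perturbation of the entropy argument, and we expect that a substantially larger constant will need a further idea.

The two constructions of Section \ref{s:upper} give noticeably different constants. In Lemma \ref{l:mix} we only need $x$ to separate $y$ from $z$, and we do not control which of them comes first. In Lemma \ref{l:ternary} this control is obtained almost for free, because for each pair of symbols one direction works regardless of $x$. We do not know whether the same can always be arranged.

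\begin{problem}
Is $\tau(T_3,D_n)=(1+o(1))b(n)$? If not, is $c_3=3/\log3$?
\end{problem}

For large $h$, a factor of order $h^2$ still separates Theorem \ref{t:lower} from the best upper bound. The theorem shows that the entropy bound is never attained, and it is natural to ask whether it even has the correct order of magnitude.

\begin{problem}
Does $\liminf_{n\to\infty}\tau(T_h,D_n)/((h-1)!\ln n)$ tend to infinity with $h$?
\end{problem}

Finally, Theorem \ref{t:star} shows that the corresponding question for rooted stars, namely whether the coefficient of $\log\log n$ is $O(2^k)$, has the same answer as the question whether $\limsup_{m\to\infty}C(k,m)/\log m=O(2^k)$.

\begin{thebibliography}{99}

\bibitem{AHHM-2021}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
\newblock A theory of PAC learnability of partial concept classes.
\newblock In {\em Proceedings of the 62nd IEEE Symposium on Foundations of Computer Science}, pages 658--671, 2021.

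\bibitem{CCHZ-2013}
Y.~Chee, C.~Colbourn, D.~Horsley, and J.~Zhou.
\newblock Sequence covering arrays.
\newblock {\em SIAM Journal on Discrete Mathematics}, 27(4):1844--1861, 2013.

\bibitem{dushnik-1950}
B.~Dushnik.
\newblock Concerning a certain set of arrangements.
\newblock {\em Proceedings of the American Mathematical Society}, 1:788--796, 1950.

\bibitem{furedi-1996}
Z.~F{\"u}redi.
\newblock Scrambling permutations and entropy of hypergraphs.
\newblock {\em Random Structures \& Algorithms}, 8(2):97--104, 1996.

\bibitem{FHRT-1992}
Z.~F{\"u}redi, P.~Hajnal, V.~R{\"o}dl, and W.~Trotter.
\newblock Interval orders and shift graphs.
\newblock In {\em Sets, Graphs, and Numbers}, pages 297--313. North-Holland, 1992.

\bibitem{GKV-1993}
L.~Gargano, J.~K{\"o}rner, and U.~Vaccaro.
\newblock Sperner capacities.
\newblock {\em Graphs and Combinatorics}, 9:31--46, 1993.

\bibitem{GR-2022}
V.~Guruswami and A.~Riazanov.
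\newblock Beating Fredman--Koml\'os for perfect $k$-hashing.
\newblock {\em Journal of Combinatorial Theory, Series A}, 188:105580, 2022.

\bibitem{hansel-1964}
G.~Hansel.
\newblock Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 258:6037--6040, 1964.

\bibitem{ishigami-1995}
Y.~Ishigami.
\newblock Containment problems in high-dimensional spaces.
\newblock {\em Graphs and Combinatorics}, 11(4):327--335, 1995.

\bibitem{ishigami-1996}
Y.~Ishigami.
\newblock An extremal problem of $d$ permutations containing every permutation of every $t$ elements.
\newblock {\em Discrete Mathematics}, 159(1-3):279--283, 1996.

\bibitem{kierstead-1996}
H.~A. Kierstead.
\newblock On the order dimension of 1-sets versus $k$-sets.
\newblock {\em Journal of Combinatorial Theory, Series A}, 73:219--228, 1996.

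\bibitem{KS-1973}
D.~J. Kleitman and J.~Spencer.
\newblock Families of $k$-independent sets.
\newblock {\em Discrete Mathematics}, 6:255--262, 1973.

\bibitem{odonnell-2014}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{pajor-1985}
A.~Pajor.
\newblock {\em Sous-espaces $\ell_1^n$ des espaces de Banach}.
\newblock Hermann, Paris, 1985.

\bibitem{radhakrishnan-2003}
J.~Radhakrishnan.
\newblock A note on scrambling permutations.
\newblock {\em Random Structures \& Algorithms}, 22(4):435--439, 2003.

\bibitem{SW-2020}
A.~Scott and D.~R. Wood.
\newblock Better bounds for poset dimension and boxicity.
\newblock {\em Transactions of the American Mathematical Society}, 373:2157--2172, 2020.

\bibitem{spencer-1972}
J.~Spencer.
\newblock Minimal scrambling sets of simple orders.
\newblock {\em Acta Mathematica Hungarica}, 22(3-4):349--353, 1972.

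\bibitem{tarui-2008}
J.~Tarui.
\newblock On the minimum number of completely 3-scrambling permutations.
\newblock {\em Discrete Mathematics}, 308(8):1350--1354, 2008. Preliminary version in EuroComb 2005, DMTCS Proceedings AE, 351--356.

\bibitem{yuster-2020}
R.~Yuster.
\newblock Covering small subgraphs of (hyper)tournaments with spanning acyclic subgraphs.
\newblock {\em Electronic Journal of Combinatorics}, 27(4):P4.13, 2020.

\bibitem{yuster-2022}
R.~Yuster.
\newblock The covering threshold of a directed acyclic graph by directed acyclic subgraphs.
\newblock arXiv:2205.10880, 2022.

\end{thebibliography}
\end{document}
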